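\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rhp}[thm]{Riemann-Hilbert Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\Up}{\mathbb U}
\newcommand{\Lo}{\mathbb L}
\newcommand{\ep}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{\bf Soliton train and collisionless shock asymptotics for the defocusing Hirota equation with finite density initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the defocusing Hirota equation with generic initial data in $\tanh x+H^{4,4}(\R)$ near the critical ray $\xi=x/t=\xi_*$, where $\xi_*=-8$ in the usual normalization. Earlier results describe the solution for $|\xi-\xi_*|<Ct^{-2/3}$. We obtain uniform asymptotics of the form
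\[
q(x,t)\simeq-e^{-i\vartheta}(1+i\ep\Phi),\qquad \ep\asymp t^{-1/3},
\]
in the whole layer $|\xi-\xi_*|\le t^{-1/2}$, which splits into three regions with no gap between them. In the first, $\Phi$ is given by the Hastings--McLeod solution of the Painlev\'e II equation. This description breaks down at a sharp front with $\xi_*-\xi\asymp(\ln t/t)^{2/3}$. In the second region a train of shallow dark solitons appears, generated by the continuous spectrum. The third is a collisionless shock region, where $\Phi$ is expressed by a Jacobi theta function. The defocusing NLS equation is included.

\medskip
\noindent\emph{Key words:} Defocusing Hirota equation; Long-time asymptotics; Painlev\'e asymptotics; Asymptotic solitons; Collisionless shock.
\end{abstract}

\section{Introduction}

For very short optical pulses, the nonlinear Schr\"odinger (NLS) equation has to be corrected by third-order dispersion and self-steepening. The Hirota equation \cite{Hirota} contains both effects and remains integrable. We consider its Cauchy problem on a nonzero background,
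\begin{equation}\label{eq}
\begin{cases}
iq_t+\alpha\left[q_{xx}-2(|q|^2-1)q\right]+i\beta\left(q_{xxx}-6|q|^2q_x\right)=0,\\
q(x,0)=q_0(x)\in\tanh x+H^{4,4}(\R),
\end{cases}
\end{equation}
where $\alpha>0$, $\beta\ge0$ and $H^{4,4}=\{h\in H^4:(1+x^2)^2h\in L^2\}$. The case $\beta=0$ is the defocusing NLS equation. As in \cite{PC,LF}, $q$ denotes the global solution given by the inverse scattering transform \cite{ZCY,CJ}.

The long time behavior of such problems can be found from a Riemann-Hilbert (RH) problem by the steepest descent method of Deift and Zhou \cite{DZ} and its $\bar\partial$ version \cite{MM}. For $\alpha=\beta=1$, Peng and Chen \cite{PC} treated the oscillating region $\xi<-8$ and gave a Painlev\'e II formula for $|\xi+8|t^{2/3}<C$. Their local model contains $(1-|r(-1)|^2)^{-1}$, where $r$ is the reflection coefficient, whereas generic data have $|r(-1)|=1$. Lin and Fan \cite{LF} recently covered generic and non-generic data in this region, and in its analogue at $\xi=-4$, with error $O(t^{-1/3-\sigma})$, $\sigma<1/15$. Painlev\'e formulas in regions of the same width had been found for the NLS and mKdV equations in \cite{WF,WXF}.

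For the KdV equation, total reflection at the edge of the spectrum produces a collisionless shock. It was predicted by Ablowitz and Segur \cite{AS} and analysed by Deift, Venakides and Zhou \cite{DVZ}. Similar regions occur for the modified Camassa--Holm equation \cite{XYZ} and for the NLS equation with step-like data \cite{FWZ}. In \cite{FWZ} the zone between the Painlev\'e region and the shock region is left open. For finite density data, Cuccagna and Jenkins \cite{CJ} pointed to a collisionless shock region without analysing it, while remarks in \cite{WF,WXF} state that no shock asymptotics arise.

In this article we show that a shock does arise, just outside the regions considered in \cite{PC,LF,WF}, and we follow its formation from the Painlev\'e region without a gap. The $g$-function we use is that of \cite{DVZ}. The orthogonal polynomial parametrix follows an idea from \cite{BL,CG}. Bothner \cite{Bo} found a similar sequence of regimes for Painlev\'e II transcendents themselves. His setting corresponds to a small constant value of $1-|r|^2$, while here $1-|r|^2$ has a double zero. Two further tools are needed. One is an analytic approximation that works for Sobolev data (Proposition \ref{split}). The other is a weighted small-norm estimate that stays uniform when the elliptic wave degenerates into solitons (Proposition \ref{reduce}).

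\medskip
\noindent\textbf{Main result:} We assume throughout that $q_0$ is \emph{generic} at $z=-1$, that is,
\begin{equation}\label{generic}
1-|r(z)|^2\sim\kappa^2(z+1)^2,\quad z\to-1,\qquad \kappa>0.
\end{equation}
With the set $I_2\subset\R$ defined in Section 3.1, put
\begin{gather*}
\xi_*=-2\alpha-6\beta,\qquad \ep=\left(\tfrac34(\alpha+4\beta)t\right)^{-1/3},\qquad s=\ep(x-\xi_*t),\\
\nu=\frac1{2\pi}\ln(1-|r|^2),\qquad \vartheta=\int_{I_2}\frac{\nu(\zeta)}{\zeta}\,d\zeta,\\
b_0=\sqrt{\max\{-s,0\}/2},\qquad L_0=\tfrac83b_0^3,\qquad \Lambda=\frac{L_0-\frac23\ln t}{\ln\ln t}.
\end{gather*}
The following theorems hold as $t\to\infty$, uniformly in the stated parts of the layer $|\xi-\xi_*|\le t^{-1/2}$.

\begin{thm}[Painlev\'e region]\label{T1}
Let $u$ be the solution of $u_{ss}=2u^3+su$ with $u(s)\sim\mathrm{Ai}(s)$ as $s\to+\infty$. For $\Lambda\le-1$,
\[
q=-e^{-i\vartheta}(1+i\ep\Phi_1)+O\left(t^{-1/2}+t^{-1}e^{L_0}\right),\qquad
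\Phi_1=\frac12\left(u(s)+\int_s^\infty u^2\right).
\]
In particular the error is $O(t^{-1/2})$ when $L_0\le\frac12\ln t$.
\end{thm}

\begin{thm}[Soliton train region]\label{T2}
Fix $C_1\ge1$. For $|\Lambda|\le C_1$,
\[
q=-e^{-i\vartheta}(1+i\ep\Phi_2)+O\left(t^{-1/3}(\ln t)^{-1/6}\right),
\]
where
\[
\Phi_2=\frac{b_0^4+b_0}2-2b_0\sum_{0\le j\le C_1}\frac{x_{2j}}{1+x_{2j}},\qquad
x_{2j}=\frac{j!\,\Gamma(j+\frac32)\,\kappa^2\ep^2e^{L_0}}{8\pi b_0\,(16b_0^3)^{2j+1/2}}.
\]
\end{thm}

For $0<a<b$, let $K$ and $K'$ be the complete elliptic integrals of modulus $a/b$, and set
\[
\cR(p)^2=(p^2-a^2)(p^2-b^2),\quad \hat a^2=ab\,e^{-\pi K'/(2K)},\quad \tau=\frac{iK}{K'},\quad
\theta_3(v)=\sum_{n\in\mathbb Z}e^{i\pi\tau n^2+2\pi inv}.
\]

\begin{thm}[Collisionless shock region]\label{T3}
There is a constant $C_0\ge1$ such that for $\Lambda\ge C_0$ the system
\begin{equation}\label{mod}
a^2+b^2=b_0^2,\qquad 8\int_a^b|\cR|\,dp=-\ln(\kappa^2\ep^2\hat a^2)
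\end{equation}
is solvable. Take the solution with the largest $a$. Then $\cN:=\min\{a^2b,\ln t\}\gtrsim\min\{\Lambda,\ln t\}$ and
\[
q=-e^{-i\vartheta}(1+i\ep\Phi_3)+O\left(\ep(b-a)/\cN\right),
\]
where
\[
\Phi_3=\frac{(b^2-a^2)^2}2+\frac1\pi\int_0^a\frac{p^2\ln(p^2/\hat a^2)}{|\cR(p)|}\,dp-\frac b{2K'}\frac{\theta_3'(y)}{\theta_3(y)},\qquad
y=\frac14+\frac4\pi\int_0^a|\cR|\,dp.
\]
\end{thm}

With $C_1=C_0$ the three theorems cover the layer. For bounded $s$, Theorem \ref{T1} improves the error term of \cite{LF} for generic data. The factor $e^{-i\vartheta}$, which is absent from \cite{PC}, agrees with \cite{LF}.

Since $\Phi_1=\frac12(b_0^4+b_0)+o(1)$ as $s\to-\infty$, Theorem \ref{T2} shows that the Painlev\'e formula fails at the front
\[
\tfrac{2\sqrt2}3|s|^{3/2}=\tfrac23\ln t+\tfrac56\ln\ln t+O(1).
\]
There it is wrong by an amount of order $(\ln t/t)^{1/3}$. Each term of the sum in $\Phi_2$ is the $\tanh$-shaped phase step of a shallow dark soliton. The last term of $\Phi_3$ oscillates with amplitude comparable to $b-a$, and becomes $\frac12(b-a)\sin2\pi y$ to leading order as $a/b\to1$.

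We do not treat non-generic data, the other spectral edge $z=1$, or the range $t^{-1/2}<|\xi-\xi_*|\ll1$.

\medskip
\noindent\textbf{Organization of the Rest of the Work:} Section 2 recalls the basic RH problem, and Section 3 reduces it to a model problem at $z=-1$. Sections 4, 5 and 6 prove the three theorems. The appendices contain the Airy and theta function models.

We write $h^*(z)=\overline{h(\bar z)}$, $\Up(h)=\I+h\sigma_+$ and $\Lo(h)=\I+h\sigma_-$, where $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$. Open contours run from left to right. The letter $\ell$ denotes a fixed power of $\ln t$. Like the positive constants $c$ and $C$, it may change from line to line.

\section{Spectral analysis and basic RH problem}

This section collects known facts from \cite{CJ,ZCY}, in the notation of \cite[Section 2]{PC}; see also \cite[Section 2]{LF}.

\subsection{Spectral analysis on Lax pair}

The spatial part of the Lax pair is $\Psi_x=(ik\sigma_3+q\sigma_++\bar q\sigma_-)\Psi$. Put
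\[
k=\tfrac12(z+z^{-1}),\qquad\lambda=\tfrac12(z-z^{-1}),\qquad f(z)=\lambda\left[\xi+\beta(4k^2+2)-2\alpha k\right].
\]
The Jost solutions are $\Psi_\pm=\mu_\pm e^{itf\sigma_3}$, with $\mu_\pm\to\I\mp\sigma_2/z$ as $x\to\pm\infty$. The relation $\Psi_+=\Psi_-S$ defines $S=(s_{ij})$. We set $r=s_{21}/s_{11}$ and $\tilde r=\overline{s_{21}}/s_{11}$. Note that $-\tilde r$ is the reflection coefficient of $-\overline{q_0(-x)}$.

\begin{prop}\label{facts}
Let $q_0\in\tanh x+H^{4,4}(\R)$.
\begin{itemize}
\item The columns $\mu_{+1}$ and $\mu_{-2}$ are analytic in $\C_+$, and continuous and nonzero on $\overline{\C_+}\setminus\{0\}$.
\item The Wronskians $W=\det(\mu_{+1},\mu_{-2})=(1-z^{-2})s_{11}$ and $(1-z^{-2})s_{21}$ are locally Lipschitz on $\R\setminus\{0\}$, and $1-|r|^2=|s_{11}|^{-2}$.
\item Both $h=r$ and $h=\tilde r$ satisfy $h\in H^1(\R)$, $h(1/z)=-\overline{h(z)}$, and $h=O(z^{-2})$ at infinity. Hence also $zh'\in L^2(\R)$.
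\item The zeros $z_n\in\C_+$ of $s_{11}$ are simple, finite in number and lie on $|z|=1$. In $\C_+$,
\[
s_{11}(z)=\prod_n\frac{z-z_n}{z-\bar z_n}\,\exp\left(i\int_\R\frac{\nu(\zeta)}{\zeta-z}\,d\zeta\right).
\]
\end{itemize}
\end{prop}

Condition \eqref{generic} says that $W(-1)\ne0$, and then $\kappa=2/|W(-1)|$. It follows that $r$ and $\tilde r$ are locally Lipschitz on $\R\setminus\{0,1\}$, and that
\begin{equation}\label{w}
1-|r|^2=\kappa^2\lambda^2(1+O(\lambda)),\qquad z\to-1.
\end{equation}

\subsection{A RH problem}

Let $M=(\mu_{+1}/s_{11},\,\mu_{-2})$ in $\C_+$, and $M=\sigma_1M^*\sigma_1$ in $\C_-$. This function solves the following problem.

\begin{rhp}
Find $M(z)$, meromorphic in $\C\setminus\R$, such that:
\begin{itemize}
\item $M_+=M_-\,\Up(-\bar re^{2itf})\,\Lo(re^{-2itf})$ on $\R$;
\item its poles are simple, with $\operatorname{Res}_{z_n}M=\lim_{z\to z_n}c_ne^{-2itf(z_n)}M\sigma_-$ for constants $c_n$, and the conjugate condition at $\bar z_n$;
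\item $M=\I+O(z^{-1})$ at infinity, and $M=\sigma_2/z+O(1)$ at $0$.
\end{itemize}
\end{rhp}

Moreover, $M(z)=z^{-1}M(1/z)\sigma_2$ and $q=-i\lim_{z\to\infty}zM_{12}$.

\section{Reduction to a model problem at $z=-1$}

\subsection{Distribution of saddle points and signature table}

Differentiation gives
\begin{equation}\label{fp}
zf'(z)=2(k+1)\left[6\beta k(k-1)-\alpha(2k-1)\right]+(\xi-\xi_*)k.
\end{equation}
At $\xi=\xi_*$, the function $f'$ has a double zero at $z=-1$. If $\beta>0$, the bracket has one root in $(0,1)$ and one in $(1,\infty)$. So the only real phase points away from $-1$ are two simple ones, $\xi_1>1$ and $\xi_2=1/\xi_1$, and we put $I_1=(\xi_2,\xi_1)$. If $\beta=0$, we put $I_1=(0,\infty)$, and all references to $\xi_1,\xi_2$ are to be dropped. In both cases $I_2=\R\setminus I_1$.

At a pole $z_n$ we have $k\in(-1,1)$. The bracket in $f$ then equals $4\beta(k^2-1)-2\alpha(k+1)+o(1)<0$, so
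\begin{equation}\label{poles}
e^{-2itf(z_n)}=O(e^{-ct}).
\end{equation}

Let $\cU$ be a small fixed neighborhood $\{|\lambda|<\lambda_0\}$ of $z=-1$. In $\cU$ we use the variable $p=\lambda/\ep$. Since $k=-\sqrt{1+\lambda^2}$ there,
\begin{equation}\label{cubic}
tf=\Theta(p)+O(\ep^2p^5),\qquad\Theta(p)=\tfrac43p^3+sp.
\end{equation}
Set
\[
p_1=(1+b_0)\ln t,\qquad\eta=\ep p_1+\ep^2p_1^5.
\]
In the layer we have $b_0\lesssim t^{1/12}$, and hence $\eta\lesssim t^{-1/4}\ell$.

Remove from $\R$ the segment $|p|\le p_1$ and the points $0,\xi_1,\xi_2$. Over each remaining interval $I$ we erect the lens
\[
\Omega_I=\{\zeta_1+i\zeta_2:\ \zeta_1\in I,\ 0<\zeta_2<H(\zeta_1)\},\qquad H=\phi\min\{1,\operatorname{dist}(\cdot,\partial I)\}.
\]
The constant $\phi>0$ is small, and in particular the lenses avoid the poles. Take the upper sign if $I\subset I_2$ and the lower sign if $I=I_1$. By \eqref{fp}, we have $\pm\operatorname{Re}f'\gtrsim w(\zeta_1)$ in $\Omega_I$, where
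\[
w(\zeta_1)=(1+|\zeta_1|^{-3})\min\{1,|\zeta_1+1|^2,|\zeta_1-\xi_1|,|\zeta_1-\xi_2|\}.
\]
Near $-1$, the last term of \eqref{fp} has the favorable sign if $\xi\ge\xi_*$. Otherwise it is $O(\ep^2b_0^2)=o(|\zeta_1+1|^2)$. Integrating vertically, we get
\begin{equation}\label{sign}
|e^{\pm2itf}|\le e^{-ct\zeta_2w(\zeta_1)}\quad\text{in }\Omega_I.
\end{equation}

\subsection{The first deformation of the basic RH problem}

Let $\delta(z)=\exp\big(i\int_{I_2}\frac{\nu(\zeta)}{\zeta-z}d\zeta\big)$. Then $\delta_-=(1-|r|^2)\delta_+$ on $I_2$, and $\delta(z)\delta(1/z)=\delta(0)=e^{i\vartheta}$. The function $\delta$ is bounded in $\Omega_{I_1}$. By the trace formula, $T=s_{11}/\delta$ is bounded in the other lenses, and is analytic and nonzero near $-1$. Define
\[
M^{(1)}=c_0^{-\sigma_3}M\delta^{\sigma_3}c_0^{\sigma_3},\qquad c_0^2=ie^{-i\vartheta}.
\]
Then
\begin{equation}\label{M1}
M^{(1)}(z)=-z^{-1}M^{(1)}(1/z)\sigma_1,\qquad q=e^{-i\vartheta}\lim_{z\to\infty}zM^{(1)}_{12}.
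\end{equation}
The jump of $M^{(1)}$ is
\begin{equation}\label{J1}
\begin{aligned}
&\Lo(\bar F)\,\Up(-F)\ \text{ on }I_2,&&F=Re^{2itf},\quad R=c_0^{-2}\tilde rT^2,\\
&\Up(-\bar F)\,\Lo(F)\ \text{ on }I_1,&&F=c_0^2r\delta^2e^{-2itf}.
\end{aligned}
\end{equation}
In both cases $|F|=|r|$.

\begin{prop}\label{edge}
$M^{(1)}$ is bounded near $-1$. Its second column in $\C_+$ and its first column in $\C_-$ are $O(z+1)$. Moreover $R(z)=1+O(z+1)$.
\end{prop}

\begin{proof}
In $\C_+$ we have $M\delta^{\sigma_3}=(\mu_{+1}/T,\ (1-z^{-2})T\mu_{-2}/W)$. Together with \eqref{M1} this gives the first two claims. It also shows that $M^{(1)}_+(-1)=(\mathbf v,0)$ and $M^{(1)}_-(-1)=(0,\mathbf v)$ for some $\mathbf v\ne0$. Since $f(-1)=0$, the first column of the jump relation reads $\mathbf v=\overline{R(-1)}\,\mathbf v$. Finally, $R$ is Lipschitz near $-1$.
\end{proof}

\subsection{The $\bar\partial$ extension and the second deformation}

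On each interval $I$ write $F=h\,d\,e^{\pm2itf}$, where $(h,d)=(\tilde r,c_0^{-2}T^2)$ or $(r,c_0^2\delta^2)$. Let $h_0$ be $(z+i)^{-3}$ times the constant or affine function for which $h_0=h$ at the finite endpoints of $I$.

\begin{prop}\label{split}
There are a bounded analytic function $F_a$ in $\Omega_I$ and a function $F_r$ such that $F_a=F-F_r$ on $I$, and $F_a=h_0de^{\pm2itf}-F_r$ on the upper boundary of $\Omega_I$. They satisfy
\[
\|F_r\|_{L^\infty(\partial\Omega_I)}\lesssim t^{-1/3},\qquad
\big\|(|z|+|z|^{-1})F_r\big\|_{L^2(\partial\Omega_I)}\lesssim t^{-1/2}.
\]
In particular $\|F_r\|_{L^1(\partial\Omega_I)}\lesssim t^{-1/2}$.
\end{prop}

\begin{proof}
Let $h_1=h-h_0$, $\tilde h(\zeta)=h_1(\zeta_1)(1-\zeta_2/H(\zeta_1))$ and $j(z)=z/(z+i)^2$. Define
\[
B=\frac{d\,e^{\pm2itf}\,\bar\partial\tilde h}{j}\,\mathbf 1_{\Omega_I},\qquad
F_r(z)=\frac{j(z)}\pi\iint\frac{B(\zeta)}{z-\zeta}\,dA(\zeta),\qquad
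F_a=(h_0+\tilde h)de^{\pm2itf}-F_r.
\]
Then $\bar\partial F_a=0$ in $\Omega_I$, and $F_a$ has the stated boundary values.

We have $|\bar\partial\tilde h|\lesssim|h_1'|+|h_1|/H$. The right side is bounded near $-1,\xi_1,\xi_2$, and it lies in $L^2(I)$ after multiplication by $1+|\zeta_1|$. Therefore \eqref{sign} gives
\[
\|B(\cdot+i\zeta_2)\|_{L^2(\R)}\lesssim A(\zeta_2):=(t\zeta_2)^{-1/4}e^{-ct\zeta_2^3}+(t\zeta_2)^{-1/3}e^{-ct\zeta_2}.
\]
The first term accounts for neighborhoods of $-1,\xi_1,\xi_2$. There $w$ dominates the squared distance to the point, and that distance is at least $\zeta_2/\phi$. The second term accounts for the rest of $I$. Near $0$ we have used $|\zeta_1|^{-1}e^{-ct\zeta_2|\zeta_1|^{-3}}\lesssim(t\zeta_2)^{-1/3}$.

By the Cauchy--Schwarz inequality in $\zeta_1$,
\[
|F_r(z)/j(z)|\lesssim\int_0^\infty A(\zeta_2)|\zeta_2-\operatorname{Im}z|^{-1/2}d\zeta_2\lesssim t^{-1/3}.
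\]
The Cauchy operators from horizontal lines to $\partial\Omega_I$ are uniformly bounded in $L^2$. So Minkowski's inequality gives $\|F_r/j\|_{L^2(\partial\Omega_I)}\lesssim\int_0^\infty A\lesssim t^{-1/2}$.
\end{proof}

We obtain $M^{(2)}$ from $M^{(1)}$ by multiplying on the right:
\begin{itemize}
\item for $I\subset I_2$, by $\Up(F_a)$ in $\Omega_I$ and by $\Lo(F_a^*)$ in its mirror image;
\item for $I=I_1$, by $\Lo(-F_a)$ in $\Omega_I$ and by $\Up(-F_a^*)$ in its mirror image;
\item by $\Lo(-c_ne^{-2itf(z_n)}/(z-z_n))$ in a small disk around $z_n$, and symmetrically at $\bar z_n$.
\end{itemize}
The poles are now removed, and by \eqref{poles} the jumps on the small circles are $\I+O(e^{-ct})$. The jump on each $I$ is $\I+O(F_r)$.

\subsection{The third deformation and the model jump}

Suppose $s<0$, and let $0\le a<b$ satisfy $a^2+b^2=b_0^2$. In Sections 4 and 5 we take $a=0$. Choose the branch $\cR\sim p^2$ that is cut along $\pm[a,b]$, so that $\cR<0$ on $(-a,a)$. Let $g$ be the odd primitive of $4\cR$ in $\C\setminus[-b,b]$. Direct integration gives
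\begin{gather}
\varphi(p):=i(g_+-g_-)=8\int_{\max\{|p|,a\}}^b|\cR|\quad\text{on }(-b,b),\qquad L:=\varphi(0)\asymp b(b-a)^2,\label{phi}\\
g_++g_-=\mp\Xi\quad\text{on }\pm(a,b),\qquad\Xi=8\int_0^a|\cR|,\notag\\
g-\Theta=\frac{(b^2-a^2)^2}{2p}\left(1+O(b^2/p^2)\right),\qquad|p|\ge2b.\label{ginf}
\end{gather}
For $s\ge0$ we put $a=b=0$ and $g=\Theta$.

We also use a function $D$, analytic off $[-b,b]$, with
\begin{equation}\label{Dprop}
D(\infty)=1,\qquad D^*=1/D,\qquad|D|\asymp\frac{|p|}{|p|+a}\ \text{ in }\C_+.
\end{equation}
It equals $1$ when $a=0$, and is constructed in Section 6 otherwise. Set $\cD=De^{i(\Theta-g)}$. In all three regions we shall have $L\lesssim\ln t$. Then \eqref{phi} and \eqref{ginf} give $\cD^{\pm1}=O(1)$ for $|p|\ge p_1$.

Let $\Sigma=(b+e^{i\pi/6}\R_+)\cup(-b+e^{5i\pi/6}\R_+)$. In the part of $\cU\cap\C_+$ that lies below $\Sigma$ and outside the lenses, multiply $M^{(2)}$ on the right by $\Up(e^{2i\Theta})$. In its mirror image, multiply by $\Lo(e^{-2i\Theta})$. Then multiply by $\cD^{\sigma_3}$ in all of $\cU$, and call the result $M^{(3)}$. By Proposition \ref{edge} and \eqref{Dprop}, $M^{(3)}$ is bounded in $\cU$ for fixed $(x,t)$, even at $p=0$.

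Define the model jump by
\begin{equation}\label{Jmod}
J^{mod}=\begin{cases}
\Up(-D^{-2}e^{2ig})\ \text{ on }\Sigma,\qquad\Lo(D^2e^{-2ig})\ \text{ on }\overline\Sigma,\\[4pt]
\mat{e^{-\varphi}D_+/D_-}{-e^{i(g_++g_-)}/(D_+D_-)}{e^{-i(g_++g_-)}D_+D_-}{\kappa^2\ep^2p^2e^{\varphi}D_-/D_+}\ \text{ on }(-b,b),
\end{cases}
\end{equation}
and $J^{mod}=\I$ on any other contour. By \eqref{w}, \eqref{cubic}, \eqref{sign}, \eqref{J1} and Proposition \ref{edge}, the jump of $M^{(3)}$ differs from $J^{mod}$ only as follows:
\begin{itemize}
\item[(i)] on $(-b,b)$, each entry is multiplied by $1+O(\eta)$;
\item[(ii)] for real $p$ with $b<|p|<p_1$, the jump is $\I+O(\eta)$;
\item[(iii)] on the boundaries of the lenses, the jump is $\I+O(|F_r|+\eta e^{-c(|p|-p_1)})$.
\end{itemize}
For (iii) we use that $h_0d=1+O(\ep p)$, and that $\operatorname{Im}p\gtrsim|p|-p_1$ on the upper boundaries.

\subsection{The small-norm RH problem}

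Let $G=\I$ if $a=0$. If $a>0$, take a number $\rho$ with $|\rho|\le\frac12$ and let
\[
G=\omega^{\sigma_1},\qquad\omega(z)=\left(\frac{|z+1|+\ep a}{|z+1|+\ep b}\right)^{\rho}.
\]
By a \emph{parametrix} we mean a function $P(p)$ with $\det P=1$, analytic off a bounded number of segments, rays and circles. On these curves and on the contour of \eqref{Jmod} we put
\[
\Delta=G^{-1}\left(P_-J^{mod}P_+^{-1}-\I\right)G.
\]

\begin{prop}\label{reduce}
Assume that:
\begin{itemize}
\item[(a)] $G$, $G^{-1}P$ and $J^{mod}|_{(-b,b)}$ are $O(\ell)$, and $P=O(1)$ for $|p|\ge p_1$;
\item[(b)] $P\cD^{-\sigma_3}=\I+m_1/p+O(p_1^2/p^2)$ on $\partial\cU$, where $m_1=O(p_1)$ is traceless;
\item[(c)] $\|\Delta\|_\infty$, and for $a>0$ also $\int\frac{|\Delta||dp|}{|p|+a}$, are below a sufficiently small constant.
\end{itemize}
Then, with $\Phi=-i[(m_1)_{11}-(m_1)_{12}]$,
\begin{equation}\label{main}
q=-e^{-i\vartheta}(1+i\ep\Phi)+O\left(t^{-1/2}+\ep p_1\eta\ell+\ep\int|G|^2|\Delta||dp|\right).
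\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the error function.} In fixed disks around $\xi_1$ and $\xi_2$, let $P^{pc}$ be the usual parabolic cylinder parametrix \cite{DZ}, and let $P^{pc}=\I$ elsewhere. Since $|r(\xi_j)|$ stays away from $1$, this parametrix is uniformly bounded and equals $\I+O(t^{-1/2})$ on the circles. It matches the jumps built from $h_0de^{\pm2itf}$ up to $O(|z-\xi_j|^{1/2}e^{-ct|z-\xi_j|^2})$. Put
\[
E=\begin{cases}
M^{(2)}(P^{pc})^{-1}\exp\left(-\frac{\ep m_1}{z+1}\right),&z\notin\cU,\\[2pt]
M^{(3)}P^{-1}\exp\left(\frac{\ep m_1}\lambda-\frac{\ep m_1}{z+1}\right),&z\in\cU.
\end{cases}
\]
The last exponential is analytic in $\cU$ and equals $\I+O(\ep p_1)$. It therefore remains bounded after conjugation by $G$. By (b), the jump of $E$ on $\partial\cU$ is $\I+O(\ep^2p_1^2)$.

Write the jump of $E$ as $\I+G\Delta_EG^{-1}$. By (a), (i)--(iii), \eqref{sign} and Proposition \ref{split}, the quantities in (c) are still small when computed for $\Delta_E$. The same estimates give
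\[
\big\||G|^2\Delta_E\big\|_{L^1(|dz|)}\lesssim\mathcal E,\qquad\|\Delta_E/z\|_{L^2(|z|<c)}\lesssim t^{-1/2},
\]
where $\mathcal E$ denotes the error in \eqref{main}.

\emph{Step 2: a regular solution.} We look for $X$ with the same jumps as $E$, in the form
\[
X=\I+\mathcal C\left(\psi|\Delta_E|^{-1/2}\Delta_EG^{-1}\right),\qquad\psi=X_-G|\Delta_E|^{1/2},
\]
where $\mathcal C$ is the Cauchy transform. This requires
\[
\psi=G|\Delta_E|^{1/2}+\mathcal K\psi,\qquad
\mathcal K\psi=\mathcal C_-\left(\psi|\Delta_E|^{-1/2}\Delta_EG^{-1}\right)G|\Delta_E|^{1/2}.
\]
The contours are uniformly Carleson, so $\mathcal C_-$ is uniformly bounded in $L^2$. If $G=\I$, this gives $\|\mathcal K\|\lesssim\|\Delta_E\|_\infty$.

If $a>0$, let $\mathsf x(z)=|z+1|+\ep a$. Then $|\ln\omega(z)-\ln\omega(z')|\le\frac12|\ln\mathsf x(z)-\ln\mathsf x(z')|$, and hence
\[
\frac{|G(z')^{-1}G(z)-\I|}{|z-z'|}\le\frac1{\sqrt{\mathsf x(z)\mathsf x(z')}}.
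\]
So $\mathcal K$ differs from the operator with $G=\I$ by an operator of Hilbert--Schmidt norm $O(\|\Delta_E/\mathsf x\|_{L^1})$. In both cases $\|\mathcal K\|\le\frac12$. Thus $\psi$ exists and $\|\psi\|_2^2\lesssim\mathcal E$.

By the Cauchy--Schwarz inequality, $X_1=\lim_{z\to i\infty}z(X-\I)$ is $O(\mathcal E)$. The same bound holds for the contribution of $|z|\ge c$ to $X(0)-\I$. Near $0$ the weight $G$ is bounded and $\|X_-\|_{L^2(|z|<c)}\lesssim1+\mathcal E$. So the remaining contribution is $O((1+\mathcal E)t^{-1/2})$, and $X(0)=\I+O(\mathcal E)$.

\emph{Step 3: reconstruction.} We have $\det X=1$. The function $EX^{-1}$ has no jumps and tends to $\I$ at infinity. Its only singularity is a simple pole at $0$, where $zE\to-\sigma_1e^{-\ep m_1}$ by \eqref{M1}. Therefore
\[
E=\left(\I-z^{-1}\sigma_1e^{-\ep m_1}X(0)^{-1}\right)X.
\]
Letting $z\to i\infty$, we find $\lim zM^{(1)}_{12}=-1+\ep(m_1)_{22}+\ep(m_1)_{12}+O(\mathcal E)$. Since $(m_1)_{22}=-(m_1)_{11}$, formula \eqref{M1} gives \eqref{main}.
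\end{proof}

The term $\ep p_1\eta\ell$ is always $O(t^{-1/2}\ell)$. It is $O(t^{-2/3}\ell)$ when $L_0\lesssim\ln t$.

\section{Painlev\'e asymptotics in transition region}

Let $\Lambda\le-1$, $a=0$, $b=b_0$ and $D=1$. If the $(2,2)$ entry on $(-b,b)$ is deleted from \eqref{Jmod}, we obtain the RH problem of the Hastings--McLeod solution after its $g$-function transformation. We use the following known result \cite{DZ2,FIKN}.

\begin{prop}\label{HM}
This problem has a solution $P$ for every real $s$, and $P\cD^{-\sigma_3}=\I+m_1/p+O(p^{-2})$ with
\[
m_1=\frac i2\mat{\int_s^\infty u^2}{-u(s)}{u(s)}{-\int_s^\infty u^2}.
\]
Uniformly in $s$ we have $|P|^2\lesssim1+b$, and $P=O(1)$ for $|p|\ge2(1+b)$. For $|p|\ge2(1+|s|^{1/2})$ we have $P=\I+P_1/p+O((1+b)^2/p^2)$ with $P_1=O(1+b)$.
\end{prop}

The uniform bounds are part of the steepest descent analysis in these references. As $s\to+\infty$ the jumps can be deformed to be exponentially close to $\I$. As $s\to-\infty$, $P$ is a small-norm perturbation of $\big(\frac{p-b}{p+b}\big)^{-\sigma_2/4}$ completed by the Airy models of Appendix A. The sign of $u$ is fixed by $(m_1)_{12}\sim\frac1{2\pi i}\int_\Sigma e^{2i\Theta}dp=-\frac i2\mathrm{Ai}(s)$ as $s\to+\infty$.

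\begin{proof}[Proof of Theorem \ref{T1}]
We apply Proposition \ref{reduce} with this $P$. Conditions (a) and (b) follow from Proposition \ref{HM} and \eqref{ginf}. The matrix $\Delta$ is supported on $(-b,b)$, where
\[
\varphi=\tfrac83(b^2-p^2)^{3/2}\le L_0-\tfrac83bp^2.
\]
Hence $|\Delta|\lesssim\ep^2e^{L_0}(1+b)p^2e^{-8bp^2/3}$, and
\[
\|\Delta\|_\infty+\int|\Delta||dp|\lesssim t^{-2/3}e^{L_0}\le1/\ln t.
\]
So (c) holds, and \eqref{main} is the assertion of the theorem.
\end{proof}

\section{Asymptotics in soliton train region}

Let $|\Lambda|\le C_1$, $a=0$, $b=b_0$ and $D=1$, so that $b^3\asymp\ln t$. The $(2,2)$ entry of $J^{mod}$ can no longer be neglected near $p=0$. We use disks of radius $cb$ around $0$ and $\pm b$, and write $J_0=-i\sigma_2$.

Let $\mathsf h_n$ be the squared norm of the monic orthogonal polynomial of degree $n$ for the weight $\zeta^2e^{-\zeta^2}$ on $\R$. The even polynomials are Laguerre polynomials in $\zeta^2$ with parameter $\frac12$, so $\mathsf h_{2j}=j!\,\Gamma(j+\frac32)$. Put
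\[
x_n=\frac{\mathsf h_n\kappa^2\ep^2e^{L_0}}{8\pi b\,(16b^3)^{n+1/2}}\asymp b^{3(\Lambda-n)-5/2},\qquad 1/x_{-1}=0.
\]
From now on $n\ge0$ is the least integer with $x_n\le1$, and $\varsigma=(-1)^n$. Then $n\le C_1+1$. Both $x_n$ and $1/x_{n-1}$ are at most $1$, and their product is $O(b^{-3})$. So the smaller one is $O(b^{-3/2})$. We speak of case $+$ if $x_n\ge1/x_{n-1}$, and of case $-$ otherwise.

\subsection{The construction of the parametrix}

Set
\[
Z=\left(\frac{p-b}{p+b}\right)^{-\varsigma\sigma_2/4},\qquad\chi=\frac p{\sqrt{p^2-b^2}+ib}.
\]
On $(-b,b)$ we have $Z_+=\varsigma Z_-J_0$ and $\chi_+\chi_-=-1$. Hence $Z\chi^{n\sigma_3}$ has the jump $J_0$. Let $\hat Z$ and $\hat\chi$ be the continuations of $Z$ and $\chi$ from $\C_+$ to the disk at $0$. Then $\hat\chi\sim p/(2ib)$ and
\begin{equation}\label{Z}
\hat Z=Z_0\left(\I+\frac{\varsigma p}{2b}\sigma_2+O(p^2/b^2)\right),\qquad Z_0=\frac1{\sqrt2}\mat1{-\varsigma}\varsigma1.
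\end{equation}

In this disk define the conformal coordinate $\zeta=(L_0-\varphi)^{1/2}\sim2\sqrt b\,p$. The functions
\[
\varpi=\kappa^2\ep^2e^{L_0}p^2/\zeta^2,\qquad\mathsf d=\varpi(\hat\chi/\zeta)^{2n}
\]
are analytic and nonzero there, and $\mathsf d(0)=\varsigma\kappa^2\ep^2e^{L_0}(4b)^{-1}(16b^3)^{-n}$. Up to the entry $e^{-\varphi}=O(t^{-c})$, the model jump in the disk is $J_0\Up(\varpi\zeta^2e^{-\zeta^2})$.

Let $Y_n(\zeta)$ be the Fokas--Its--Kitaev matrix \cite{FIK}. It has the jump $\Up(\zeta^2e^{-\zeta^2})$ on $\R$, and since the weight is even,
\[
Y_n\zeta^{-n\sigma_3}=\mat{1+O(\zeta^{-2})}{-\frac{\mathsf h_n}{2\pi i\zeta}+O(\zeta^{-3})}{-\frac{2\pi i}{\mathsf h_{n-1}\zeta}+O(\zeta^{-3})}{1+O(\zeta^{-2})}.
\]
For $n=0$ the $(2,1)$ entry vanishes. On the circle $|\zeta|\asymp b^{3/2}$, and therefore
\begin{equation}\label{match}
\mathsf d^{\sigma_3/2}Y_n\zeta^{-n\sigma_3}\mathsf d^{-\sigma_3/2}=\I+\frac{c_+(p)\sigma_++c_-(p)\sigma_-}p+O(b^{-3}).
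\end{equation}
Here $c_+=-\frac{\mathsf h_n\mathsf dp}{2\pi i\zeta}$ and $c_-=-\frac{2\pi ip}{\mathsf h_{n-1}\mathsf d\zeta}$, with $c_-=0$ if $n=0$. These functions are analytic, and comparable in modulus to
\[
c_+(0)=2i\varsigma bx_n,\qquad c_-(0)=-2i\varsigma b/x_{n-1}.
\]

We remove the larger of the two pole terms exactly. In case $\pm$ let
\[
A=Z_0\left(\I+\frac{\gamma_\pm\sigma_\pm}p\right)Z_0^{-1},\qquad
\gamma_+=\frac{2i\varsigma bx_n}{1+x_n},\qquad\gamma_-=-\frac{2i\varsigma b}{1+x_{n-1}}.
\]
We have $\sigma_\pm^2=0$ and $\sigma_\pm\sigma_2\sigma_\pm=\pm i\sigma_\pm$. By \eqref{Z}, the function $A\hat Z(\I-c_\pm\sigma_\pm/p)$ thus has at most a simple pole at $0$, with residue
\[
\left(\gamma_\pm-c_\pm(0)\mp\frac{i\varsigma}{2b}\gamma_\pm c_\pm(0)\right)Z_0\sigma_\pm=0.
\]
Hence it is analytic. We now define $P$ as follows:
\begin{itemize}
\item outside the three disks, $P=P^{out}:=AZ\chi^{n\sigma_3}$;
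\item in the upper half of the disk at $0$, $P=A\hat Z(\I-c_\pm\sigma_\pm/p)\,\mathsf d^{\sigma_3/2}Y_n(\zeta)\varpi^{-\sigma_3/2}$, where $\mathsf d^{1/2}=\varpi^{1/2}(\hat\chi/\zeta)^n$;
\item in the lower half of that disk, $P$ is the same expression multiplied on the right by $J_0^{-1}$;
\item in the disks at $\pm b$, $P$ is the Airy model of Appendix A.
\end{itemize}

\subsection{The final step}

\begin{proof}[Proof of Theorem \ref{T2}]
The matrices $A$ and $Z$ are uniformly bounded outside the disks, and conditions (a) and (b) hold. By \eqref{match}, $\Delta=O(b^{-3/2})$ on the circle around $0$. On the other two circles $\Delta=O(b^{-3})$. On the remaining contours $\Delta$ is $O(t^{-c})$ in $L^1\cap L^\infty$, because the neglected entries are $O(\ell e^{-c(b+|p|)^3})$. So (c) holds, and the error in \eqref{main} is $O(\ep b^{-1/2})$.

At infinity, $Z=\I+\frac{\varsigma b}{2p}\sigma_2+\cdots$, $\chi=1-\frac{ib}p+\cdots$ and $g-\Theta=\frac{b^4}{2p}+\cdots$. The first row of $Z_0\sigma_\pm Z_0^{-1}$ is $\frac12(-\varsigma,\pm1)$. Therefore
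\[
\Phi=\frac{b^4+b}2-2b\left\lceil\frac n2\right\rceil+
\begin{cases}
-(1+\varsigma)b\,x_n/(1+x_n)&\text{in case }+,\\
(1-\varsigma)b/(1+x_{n-1})&\text{in case }-.
\end{cases}
\]
Let $n'=n$ in case $+$ and $n'=n-1$ in case $-$. Up to $O(b^{-3/2})$, the fraction $x_{2j}/(1+x_{2j})$ equals $1$ for $2j<n'$ and $0$ for $2j>n'$. Hence $\Phi=\Phi_2+O(b^{-1/2})$. Since $b^3\asymp\ln t$, the theorem follows.
\end{proof}

\section{Asymptotics in collisionless shock region}

\subsection{The modulation equations}

The ratio $\hat a/a$ is a continuous function of $a/b\in(0,1)$, with limits $\frac12$ and $1$. Thus $\hat a\asymp a$.

\begin{prop}\label{ab}
If $C_0$ is large and $\Lambda\ge C_0$, then \eqref{mod} is solvable. The solution with the largest $a$ satisfies
\[
a^2b\gtrsim\min\{\Lambda,\ln t\},\qquad L\asymp\ln t,\qquad b/a\lesssim\sqrt{\ln t}.
\]
\end{prop}

\begin{proof}
Put $b^2=b_0^2-a^2$ and $\mathcal F(a)=L+\ln(\kappa^2\ep^2\hat a^2)$. As $a\to b_0/\sqrt2$ we have $L\to0$. So $\mathcal F$ has a negative limit there, because $\ep b_0\to0$.

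Differentiating \eqref{phi} gives $dL/d(a^2)=-4(b^2-a^2)K'/b$. Since $K'\lesssim\ln(4b/a)$, it follows that $L\ge L_0-Ca^2b_0\ln(4b_0/a)$. Define $a_*$ by $a_*^2b_0=c_*\min\{\Lambda,\ln t\}$, where $c_*$ is small and $C_0\ge1/c_*$. Then $b_0^{-1/2}\le a_*\le b_0/2$, and
\[
\mathcal F(a_*)\ge\Lambda\ln\ln t-Cc_*\min\{\Lambda,\ln t\}\ln b_0.
\]
If $b_0\le\ln t$, this is positive for small $c_*$. If $b_0>\ln t$, it is positive because $\Lambda\ln\ln t\ge b_0^3$. Hence the largest zero of $\mathcal F$ exists and exceeds $a_*$.

At this zero $b_0^{-1/2}\lesssim\hat a\lesssim t^{1/12}$, so $L=-\ln(\kappa^2\ep^2\hat a^2)\asymp\ln t$. Finally, if $a\le b/2$, then $(b/a)^2=b^3/(a^2b)\lesssim L$ by \eqref{phi}.
\end{proof}

\subsection{The construction of the parametrix}

Define
\[
\ln D(p)=\frac{\cR(p)}{2\pi i}\int_{-a}^a\frac{\ln(\zeta^2/\hat a^2)}{\cR(\zeta)(\zeta-p)}\,d\zeta.
\]

\begin{prop}\label{Dp}
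The function $D$ satisfies \eqref{Dprop}, uniformly in $a/b$. We have $D_+/D_-=p^2/\hat a^2$ on $(-a,a)$ and $D_+D_-=1$ on $\pm(a,b)$. At infinity,
\[
\ln D=-\frac i{\pi p}\int_0^a\frac{\zeta^2\ln(\zeta^2/\hat a^2)}{|\cR(\zeta)|}\,d\zeta+O(p^{-3}).
\]
\end{prop}

\begin{proof}
The jumps follow from the Plemelj formula, and $D^*=1/D$ is clear. The classical integral $\int_0^K\ln\operatorname{sn}v\,dv=-\frac\pi4K'-\frac12K\ln(a/b)$ \cite[\S22.14]{DLMF} shows that $\int_{-a}^a\ln(\zeta^2/\hat a^2)\cR^{-1}d\zeta=0$. This gives the expansion at infinity.

On $\pm(a,b)$ the function $\ln D_+$ is real. So $\ln|D|$ extends from $\C_+$, by even reflection, to a harmonic function off $[-a,a]\cup\{p\in\R:|p|\ge b\}$. Subtract $\ln|p/(p+\sqrt{p^2-a^2})|$. The difference equals $\ln(a/\hat a)$ on $[-a,a]$ and lies in $[0,\ln2]$ on the rest of the boundary. It grows at most logarithmically at $0$, so it is uniformly bounded by the maximum principle.
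\end{proof}

By \eqref{mod} and Proposition \ref{Dp}, the model jump on $(-a,a)$ is
\[
J^{mod}=\Up(-V^*)\Lo(V)+\mat{\kappa^2\ep^2p^2}000,\qquad V=(\hat aD/p)^2e^{L-2ig}\ \text{ in }\overline{\C_+},
\]
and $|V|=1$ there. On $\pm(a,b)$ it is
\[
J^{mod}=\mat{D_+^2e^{-\varphi}}{-e^{\mp i\Xi}}{e^{\pm i\Xi}}{(\hat aD_+/p)^{-2}e^{\varphi-L}}.
\]

Let $P^{out}$ be the theta function matrix of Appendix B. Its jump on $\pm(a,b)$ is the off-diagonal part of the last matrix. Take disks of radius $d_b=c(b-a)$ around $\pm b$, and of radius $d_a=c\min\{a,b-a\}$ around $\pm a$. For $e\in\{a,b\}$ put $N_e=bd_e^2$. By \eqref{phi} and Proposition \ref{ab},
\begin{equation}\label{N}
N_b\asymp\ln t,\qquad N_a\asymp\cN,\qquad bd_a\asymp a(b-a).
\end{equation}
Let $\tilde P$ be $P^{out}$ outside the disks, and the Airy model of Appendix A inside them. Set $P=\tilde P\,\Lo(V)$ in the triangle with vertices $\pm a$ and $ia/\sqrt3$. Set $P=\tilde P\,\Up(V^*)$ in its mirror image, and $P=\tilde P$ elsewhere. In the weight $G$ we take
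\[
\rho=\tfrac12-2\operatorname{dist}(y,\mathbb Z).
\]

\begin{prop}\label{est}
Conditions (a) and (b) of Proposition \ref{reduce} hold, and
\[
\|\Delta\|_\infty+\int\frac{|\Delta||dp|}{|p|+a}\lesssim\frac1\cN,\qquad
\int|G|^2|\Delta||dp|\lesssim\frac{b-a}\cN+p_1\eta\ell.
\]
\end{prop}

\begin{proof}
By Proposition \ref{theta}, $G^{-1}P^{out}=O(1)$ outside the disks. By Appendix A, $G^{-1}\tilde P=O(\ell)$ inside them. Also $|G|^2\lesssim(|p|+b)/(|p|+a)\le b/a$. The matrix $P\cD^{-\sigma_3}$ is analytic and bounded for $|p|\ge p_1$, which gives (b).

We next estimate the exponentials. By symmetry it suffices to take $\operatorname{Re}p\ge0$. We add the arguments of the four factors of $\cR$. Along the ray of $\Sigma$ leaving $b$, this gives $\arg dg\in[\pi/4,\pi/2]$. Along the side of the triangle leaving $a$, it gives $\arg dg\in[-\pi/3,-\pi/12]$. On the curve leaving $e\in\{a,b\}$, and on the adjacent half of $(a,b)$, we have $|\cR|\gtrsim b(d_e|p-e|)^{1/2}$. Moreover $\varphi$ is monotone on $(a,b)$. Put
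\[
\mathcal B_e=\left(1+\frac{|p-e|}{d_e}\right)^2\exp\left(-cN_e\Big(\frac{|p-e|}{d_e}\Big)^{3/2}\right).
\]
Using \eqref{Dprop}, we conclude:
\begin{itemize}
\item $D^{-2}e^{2ig}$ on the ray and the $(1,1)$ entry on $(a,b)$ are $O(\mathcal B_b)$;
\item $V$ on the side of the triangle and the $(2,2)$ entry on $(a,b)$ are $O(\mathcal B_a)$.
\end{itemize}
In particular $V=O(1)$ in the triangle, and (a) follows.

There are now four contributions to $\Delta$.
\begin{itemize}
\item On the circle around $e$, $\Delta=O(1/N_e)$.
\item On the curves just considered, outside the disks, $\Delta$ is bounded by the corresponding functions $\mathcal B_e$. There $\mathcal B_e\lesssim1/N_e$ and $\int\mathcal B_e|dp|\lesssim d_e/N_e$. In fact $\mathcal B_b=O(t^{-c})$ and $\int\mathcal B_b|dp|\lesssim t^{-c}d_b$.
\item On $(a,b)$ inside a disk, one diagonal entry is neglected. This gives $\Delta=O(t^{-c})$.
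\item On $(-a,a)$, $\Delta=O(\ep^2p^2\ell)=O(\eta\ell)$.
\end{itemize}
The first estimate follows. For the second, note that $G=O(1)$ on the circle around $b$, and that $(b/a)d_a/N_a\asymp(b-a)/\cN$ by \eqref{N}.
\end{proof}

\subsection{The final step}

\begin{proof}[Proof of Theorem \ref{T3}]
By Propositions \ref{ab} and \ref{est}, condition (c) holds if $C_0$ is large. Since $b(b-a)^2\asymp\ln t$ and $b\lesssim t^{1/12}$, we have
\[
\ep(b-a)/\cN\gtrsim t^{-3/8}(\ln t)^{-1/2}.
\]
This dominates the terms of size $t^{-1/2}\ell$ in \eqref{main}. For large $p$,
\[
P\cD^{-\sigma_3}=P^{out}D^{-\sigma_3}e^{i(g-\Theta)\sigma_3}.
\]
By \eqref{ginf}, Proposition \ref{Dp} and \eqref{P1}, the factors from right to left contribute the three terms of $\Phi_3$. Thus $\Phi=\Phi_3$.
\end{proof}

\appendix

\section{The Airy model}

Let $e$ be one of the endpoints $\pm b$, or $\pm a$ when $a>0$. Consider its disk, of radius $d_e$, and let $N_e=bd_e^2$. Near $\pm b$, delete the $(2,2)$ entry of $J^{mod}$ on the real axis. Near $\pm a$, delete the $(1,1)$ entry, and move the factors $\Lo(V)$ and $\Up(-V^*)$ to the sides of the triangles.

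The remaining jumps are those of the standard Airy model, conjugated by a constant matrix and by $\tilde D^{\sigma_3}$. Here $\tilde D=D$ near $\pm b$. Near $\pm a$, $\tilde D$ equals $\hat aD/p$ in $\C_+$ and $pD/\hat a$ in $\C_-$. In each disk $|\tilde D|\asymp1$, and the only jump of $\tilde D$ is $\tilde D_+\tilde D_-=1$ on the cut of $\cR$. The Airy variable $\zeta$, with $\zeta^{3/2}$ a constant multiple of $g-g(e)$, is conformal in the disk. On the circle $|\zeta|^{3/2}\asymp N_e$.

The usual construction \cite{DZ2,DKMVZ} therefore gives a bounded matrix of determinant one with exactly these jumps, which equals
\[
P^{out}\left(\I+O(1/N_e)\right)
\]
on the circle. By the maximum principle for its analytic prefactor, each of its rows is bounded in the disk by $CN_e^{1/6}$ times the maximum of the same row of $P^{out}$ on the circle. This also holds for any fixed linear combination of the rows.

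\section{The theta function model}

On $\C\setminus\pm[a,b]$ define
\[
\gamma=\left(\frac{p^2-a^2}{p^2-b^2}\right)^{1/4},\qquad v(p)=\frac{ib}{2K'}\int_\infty^p\frac{d\zeta}{\cR(\zeta)},\qquad
\psi^{y}(p)=\gamma(p)\frac{\theta_3(v+y)\theta_3(0)}{\theta_3(v)\theta_3(y)},
\]
with $\gamma(\infty)=1$. The function $v$ is defined modulo $1$, and $|\operatorname{Im}v|\le|\tau|/2$. The zeros of $\theta_3(v)$ correspond to $p=\pm a$, and those of $\theta_3(v+\frac12)$ to $p=\pm b$. For $p\in(a,b)$ we have $v_\pm(-p)=v_\pm(p)+\tau$ and $\gamma_\pm(-p)=\pm i\gamma_\pm(p)$. Therefore
\begin{equation}\label{quasi}
\psi^y_\pm(-p)=\pm ie^{-2\pi iy}\psi^y_\pm(p).
\end{equation}

Let $y=\frac14+\frac\Xi{2\pi}$, as in Theorem \ref{T3}, and define $P^{out}$ by
\[
(1,1)P^{out}=\big(\psi^y(p),\ \psi^y(-p)\big),\qquad
(1,-1)P^{out}=\big(\psi^{y+1/2}(p),\ -\psi^{y+1/2}(-p)\big).
\]
By \eqref{quasi}, $P^{out}$ has the jumps required in Section 6. It tends to $\I$ at infinity and has at most fourth-root singularities, so $\det P^{out}=1$. Write $P^{out}=\I+P_1/p+\cdots$. Since $v\sim-ib/(2K'p)$,
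\begin{equation}\label{P1}
(P_1)_{11}-(P_1)_{12}=\lim_{p\to\infty}p(\psi^y-1)=-\frac{ib}{2K'}\frac{\theta_3'(y)}{\theta_3(y)}.
\end{equation}

\begin{prop}\label{theta}
Outside the four disks, $G^{-1}P^{out}=O(1)$, uniformly in $a/b\in(0,1)$ and $y\in\R$.
\end{prop}

\begin{proof}
Write $\|\cdot\|$ for the distance to $\mathbb Z$. For $|\operatorname{Im}v|\le|\tau|/2$ we have
\[
|\theta_3(v)|\lesssim(1+|\tau|^{-1/2})\,e^{-\pi\|\operatorname{Re}v\|^2/|\tau|}.
\]
The reverse inequality holds at distance $\gtrsim\min\{1,|\tau|\}$ from the zeros. For $|\tau|\ge1$ both statements follow from the product formula. For $|\tau|\le1$ they follow from that case by Jacobi's imaginary transformation.

Near the endpoints we have $p=a\operatorname{cd}(2iK'(v-v(a)))$ and $p=b\operatorname{dc}(2iK'(v-v(b)))$. Also $\operatorname{cd}\zeta=1+O((1-a^2/b^2)\zeta^2)$ for small $\zeta$. So outside the disks, $v$ and $v+\frac12$ stay at distance $\gtrsim1/K'\asymp\min\{1,|\tau|\}$ from the zeros of $\theta_3$. Since $\|\operatorname{Re}v+y\|\ge\big|\|\operatorname{Re}v\|-\|y\|\big|$, it follows that
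\[
|\psi^y/\gamma|\lesssim\exp\left(2\pi\|\operatorname{Re}v\|\,\|y\|/|\tau|\right),\qquad
|\psi^{1/2}/\gamma|\asymp\exp\left(\pi\|\operatorname{Re}v\|/|\tau|\right).
\]

The product $\gamma\psi^{1/2}$ is an elliptic function of $v$ without poles, so it equals $1$. The second relation therefore reads $\exp(\pi\|\operatorname{Re}v\|/|\tau|)\asymp|\gamma|^{-2}$. The first then gives
\[
|\psi^y|\lesssim|\gamma|^{1-4\|y\|}=|\gamma|^{2\rho}.
\]
Because $\|y+\frac12\|=\frac12-\|y\|$, we also get $|\psi^{y+1/2}|\lesssim|\gamma|^{-2\rho}$. Outside the disks $|\gamma|^2\asymp(|p|+a)/(|p|+b)$, so $|\gamma|^{2\rho}\asymp\omega$. Since $(1,\pm1)G^{-1}=\omega^{\mp1}(1,\pm1)$, the claim follows.
\end{proof}

\end{document}
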